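# A short proof of the tight bound for the lamplighter walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganapathy and Tetali showed that if an $n$-vertex regular graph has maximal hitting time $H=O(n)$, then its lamplighter walk mixes in $L^2$ within $O(n(T_{\rm rel}+\log n))$ steps. We give a short, self-contained proof, consisting of one sampling lemma and a union bound. It yields the bound $7nT_{\rm rel}+13H\log n$, in the uniform metric, with no hypothesis on $H$.

## 1. Introduction

Let $P$ be an irreducible symmetric transition matrix on a set $V$ of size $n\ge2$, and let $(X_t)$ be the corresponding Markov chain. The main examples are the simple and lazy random walks on a connected regular graph. Let $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$ be the eigenvalues of $P$. Let $h_b(x)$ be the expected time to hit $b$ from $x$, with $h_b(b)=0$. The relaxation time and the maximal hitting time are
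$$
T=\max_{j\ge2}\frac1{1-|\lambda_j|},\qquad H=\max_{b,x}h_b(x).
$$
We assume $T<\infty$, since otherwise the bounds below are vacuous. Logarithms are natural.

The *lamplighter walk* has state space $\{0,1\}^V\times V$. In one step the lamplighter randomizes the lamp at its position, moves according to $P$, and randomizes the lamp at its new position. The stationary distribution is uniform. Let $\rho_t$ be the density of the time-$t$ law with respect to this distribution. For $p\in\{2,\infty\}$, let $\tau_p$ be the first $t$ at which $\|\rho_t-1\|_{L^p}\le1/4$ for every initial state. Clearly $\tau_2\le\tau_\infty$, and reversibility gives $\tau_\infty\le2\tau_2$.

### Previous results

For regular graphs with $H\le\kappa n$, Peres and Revelle [5, Theorem 1.4] proved
$$
c_1(\kappa)\,n(T+\log n)\le\tau_\infty\le c_2(\kappa)\,n(t_{\rm mix}+\log n),
$$
where $t_{\rm mix}$ is the total variation mixing time of $P$. They asked whether the lower bound is the truth. Ganapathy and Tetali [3] showed that it is.

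**Theorem A** ([3, Theorem 2]). *For a regular graph with $H\le\kappa n$, we have $\tau_2\le c(\kappa)\,n(T+\log n)$.*

Komjáthy, Miller and Peres [4] later gave another proof for vertex-transitive graphs that satisfy additional Green function hypotheses, including the hypercube.

All three papers estimate $\mathbb E\,2^{|S_t|}$, where
$$S_t=V\setminus\{X_0,\dots,X_t\}$$
is the unvisited set, by following $S_t$ as it shrinks. The proof in [3] uses a burn-in period, a return-time estimate, and a second moment bound for the number of newly visited vertices. It then dominates a sequence of stopping times by sums of geometric variables and applies Chernoff bounds. The proof in [4] uses concentration of local times and Green function estimates. Both need separate arguments for large and small $S_t$.

### What is new

We give a new proof of Theorem A, in the following stronger form.

**Theorem 1.** *Let $0<\varepsilon\le1$. For every initial state, $\|\rho_t-1\|_{L^\infty}\le\varepsilon$ whenever*
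$$
t\ \ge\ 2nT\log2+(H+T)\bigl(5\log n+2\log(3/\varepsilon)\bigr).
$$
*In particular,*
$$
\tau_2\le\tau_\infty\le 7nT+13H\log n .
$$

Theorem A follows with $c(\kappa)=\max(7,13\kappa)$. The constant in [3] is unspecified and quadratic in $\kappa$.

The proof considers a single time $t$, treats all sizes of $S_t$ together, and needs no burn-in or concentration inequality. Its tools are the spectral theorem and Cauchy–Schwarz.

The idea is as follows. A union bound over all possible values of $S_t$ gives only $O(nT\log n)$ if one uses just the spectral gap. However, every set contains a small subset that is still hard to avoid, and a random sample provides one. We take the union bound over these small subsets instead.

Section 2 contains the whole proof. Section 3 is an optional supplement, which uses the same lemma to prove Conjecture 1 of [3] for fixed values of its parameters $\theta$ and $\delta$.

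**Sources of ideas.** The reduction to $\mathbb E\,2^{|S_t|}$ is due to Peres and Revelle [5]. The sampling step is an instance of Maurey's empirical method [6]. Asselah and Schapira [2] used random subsets of large capacity to reduce the cost of a union bound in a different problem, the folding of random walk on $\mathbb Z^d$. Identity (3) and the spectral bound for a killed chain are standard (see [1]), and we prove them here.

## 2. Proof of Theorem 1

For $f,g:V\to\mathbb R$ write
$$
\langle f,g\rangle=\frac1n\sum_x f(x)g(x),\qquad \|f\|^2=\langle f,f\rangle,\qquad \bar f=\langle f,1\rangle .
$$
Put $L=I-P$, $\mathcal E(f,g)=\langle f,Lg\rangle$ and $\mathcal E(f)=\mathcal E(f,f)$. The symmetric matrix $L$ annihilates constants, and its other eigenvalues are at least $1/T$. Hence $\mathcal E$ is positive semidefinite, and
$$
\|f-\bar f\|^2\le T\,\mathcal E(f),\qquad \mathcal E(f)\le T\,\|Lf\|^2. \tag{1}
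$$

Set
$$M=H+T,\qquad m=nT/M.$$
For an integer $k\ge1$, call a set $B\subseteq V$ *$k$-good* if $1\le|B|\le k$ and
$$
k\|f\|^2\le 2M\,\mathcal E(f)\quad\text{for every $f$ that vanishes on $B$.} \tag{2}
$$

### Step 1. Every set contains a good set

**Lemma 2.** *Every nonempty $A\subseteq V$ contains a $k$-good set, where $k=\lceil |A|/m\rceil$.*

*Proof.* Conditioning on the first step gives $Lh_b(x)=1$ for $x\ne b$. Since $Lh_b$ has mean zero, it follows that $Lh_b=1-n\mathbf 1_{\{b\}}$. Thus
$$
\mathcal E(f,h_b)=\bar f-f(b)\quad\text{for all }f. \tag{3}
$$
In particular $\mathcal E(h_b)=\bar h_b\le H$. The average $h=|A|^{-1}\sum_{b\in A}h_b$ satisfies $Lh=1-\frac n{|A|}\mathbf 1_A$, so (1) gives
$$\mathcal E(h)\le T\|Lh\|^2=T\Bigl(\frac n{|A|}-1\Bigr).$$

Choose $b_1,\dots,b_k$ independently and uniformly from $A$, and let $g=h_{b_1}+\dots+h_{b_k}$. For $i\ne j$, the expectation of $\mathcal E(h_{b_i},h_{b_j})$ is $\mathcal E(h)$. Therefore
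$$
\mathbb E\,\mathcal E(g)\le kH+k(k-1)\,T\Bigl(\frac n{|A|}-1\Bigr).
$$
Fix a choice for which $\mathcal E(g)$ is at most this bound, and let $B=\{b_1,\dots,b_k\}$.

If $f$ vanishes on $B$, then $\mathcal E(f,g)=k\bar f$ by (3). Cauchy–Schwarz gives $k^2\bar f^{\,2}\le\mathcal E(f)\,\mathcal E(g)$. Together with (1), this yields
$$
k\|f\|^2=k\|f-\bar f\|^2+k\bar f^{\,2}
\le\Bigl(kT+\frac{\mathcal E(g)}k\Bigr)\mathcal E(f)
\le\Bigl(T+H+(k-1)\frac{nT}{|A|}\Bigr)\mathcal E(f).
$$
Since $k-1<|A|/m$, the last bracket is at most $M+nT/m=2M$. ∎

### Step 2. Good sets are hard to avoid

Let $B$ be $k$-good. Let $D$ be multiplication by $\mathbf 1_{V\setminus B}$, and put $Q=DPD$. For any $f$, the function $u=D|f|$ vanishes on $B$, so (2) gives
$$
|\langle f,Qf\rangle|\le\langle u,Pu\rangle=\|u\|^2-\mathcal E(u)\le\Bigl(1-\frac k{2M}\Bigr)\|u\|^2\le e^{-k/(2M)}\|f\|^2 .
$$
As $Q$ is symmetric, its operator norm is at most $e^{-k/(2M)}$. Hence, for every starting point $x$ and every $t\ge1$,
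$$
\mathbb P_x(B\subseteq S_t)=(Q^t1)(x)\le\sqrt n\,\|Q^t1\|\le\sqrt n\,e^{-kt/(2M)}. \tag{4}
$$

### Step 3. The union bound

By Lemma 2, if $S_t$ is nonempty then it contains a $k$-good set for some $k$ with $|S_t|\le km$. There are at most $n^k$ sets that are $k$-good. So (4) gives
$$
\mathbb E_x\bigl[2^{|S_t|}-1\bigr]\le\sum_{k\ge1}2^{km}\sum_{B\ k\text{-good}}\mathbb P_x(B\subseteq S_t)\le\sqrt n\sum_{k\ge1}r^k,
\qquad r=n\,2^m e^{-t/(2M)}. \tag{5}
$$
The hypothesis on $t$ in Theorem 1 says exactly that $r\le\varepsilon/(3n^{3/2})$. In particular $r\le1/2$, so
$$
\mathbb E_x\bigl[2^{|S_t|}-1\bigr]\le2\sqrt n\,r\le\frac{2\varepsilon}{3n}. \tag{6}
$$

### Step 4. The lamps

Start the lamplighter walk at $(\sigma,x)$. Given $X_0,\dots,X_t$, the lamps in $S_t$ agree with $\sigma$, and the others are independent fair bits. Hence
$$
\rho_t(\eta,y)=n\,\mathbb E_x\bigl[W\,\mathbf 1\{X_t=y\}\bigr],\qquad W=2^{|S_t|}\,\mathbf 1\{\eta=\sigma\text{ on }S_t\}.
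$$
We have $|W-1|\le2^{|S_t|}-1$, because $W=0$ is possible only when $S_t\neq\emptyset$. The spectral theorem gives $|P^t(x,y)-1/n|\le e^{-t/T}$, and $ne^{-t/T}\le r\le\varepsilon/3$. By (6),
$$
|\rho_t(\eta,y)-1|\le n\,\mathbb E_x|W-1|+|nP^t(x,y)-1|\le\frac{2\varepsilon}3+\frac\varepsilon3=\varepsilon .
$$
This proves the first assertion.

For the second, take $\varepsilon=1/4$. Rounding $t$ up to an integer costs at most $1\le M/2$, and $2\log12+\frac12\le8\log 2\le 8\log n$. Using $\log n\le n/e$, we obtain
$$
\tau_\infty\le2nT\log2+13(H+T)\log n\le7nT+13H\log n. \qquad∎
$$

**Remark.** For lamps with $q$ states, replace $2^{|S_t|}$ by $q^{|S_t|}$. The first assertion of Theorem 1 then holds with $2nT\log q$ in place of $2nT\log2$. If only the lamp at the new position is randomized in each step, apply (6) to the path $X_1,\dots,X_t$. This costs one extra step.

## 3. Supplement: states visited few times

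For $\gamma>0$, let $S_t^\gamma$ be the set of states that occur fewer than $\gamma$ times among $X_0,\dots,X_t$. Conjecture 1 of [3] asserts that if $H\le\kappa n$, then $\mathbb E\,\theta^{|S_t^\gamma|}\le1+\delta$ by time $Cn(\gamma+T+\log n)$.

The constant $C$ is called absolute in [3], but it must depend on $\theta$ and $\delta$. Indeed, if all entries of $P$ equal $1/n$ and $\theta>1$, the expectation is at least $1+(\theta-1)(1-1/n)^t$. The next theorem proves the conjecture with $C=C(\kappa,\theta,\delta)$.

**Theorem 3.** *Let $\theta\ge1$, $\gamma>0$ and $0<\delta\le1$. Then $\mathbb E_x\theta^{|S_t^\gamma|}\le1+\delta$ for every $x$, provided*
$$
t\ge8nT\log\theta+16H\Bigl(\gamma\log4+\tfrac32\log n+\log\tfrac2\delta\Bigr).
$$

*Proof.* Lemma 2 used $T$ only through (1). It therefore remains true, with "$k$-good" redefined accordingly, when $T,M,m$ are replaced by
$$T'=\frac1{1-\lambda_2},\qquad M'=H+T',\qquad m'=\frac{nT'}{M'}.$$
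Clearly $1/2\le T'\le T$. By (3) and Cauchy–Schwarz, $(f(b)-\bar f)^2\le H\,\mathcal E(f)$. Averaging over $b$, with $f$ an eigenfunction for $\lambda_2$, gives $T'\le H$. Thus $M'\le2H$. The values of $k$ that arise in the lemma satisfy $k\le\lceil M'/T'\rceil\le4M'$.

Let $B$ be $k$-good for such a $k$, and put $\Lambda=2M'/k\ge1/2$. Now let $D$ be multiplication by $1-\frac12\mathbf 1_B$, and let $Q=DPD$. Given $f$, write $u=D|f|=v+w$, where $v=u\mathbf 1_{V\setminus B}$ and $w=u\mathbf 1_B$. The eigenvalues of $L$ are at most $2$, so
$$\mathcal E(v)\le2\mathcal E(u)+2\mathcal E(w)\le2\mathcal E(u)+4\|w\|^2.$$
Also $\|v\|^2\le\Lambda\,\mathcal E(v)$, since $B$ is $k$-good. Therefore
$$
\begin{aligned}
\|f\|^2=\|v\|^2+4\|w\|^2
&\le2\Lambda\,\mathcal E(u)+(4\Lambda+4)\|w\|^2\\
&\le4\Lambda\bigl(\mathcal E(u)+3\|w\|^2\bigr)
=4\Lambda\bigl(\|f\|^2-\langle u,Pu\rangle\bigr).
\end{aligned}
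$$
Since $|\langle f,Qf\rangle|\le\langle u,Pu\rangle$, the operator norm of $Q$ is at most $1-1/(4\Lambda)\le e^{-k/(8M')}$.

Let $N$ be the number of times $s\in\{0,\dots,t\}$ with $X_s\in B$. Expanding $Q^t$ over paths gives $(Q^t1)(x)\ge\mathbb E_x4^{-N}$. The event $B\subseteq S_t^\gamma$ forces $N\le k\gamma$, so
$$
\mathbb P_x(B\subseteq S_t^\gamma)\le4^{k\gamma}(Q^t1)(x)\le\sqrt n\,4^{k\gamma}e^{-kt/(8M')}.
$$
Applying the lemma to $S_t^\gamma$ and taking the union bound as in (5), we get
$$
\mathbb E_x\theta^{|S_t^\gamma|}-1\le\sqrt n\sum_{k\ge1}r^k,\qquad r=n\,\theta^{m'}4^\gamma e^{-t/(8M')}.
$$
The hypothesis on $t$ gives $r\le\delta/(2\sqrt n)$, so the right side is at most $\delta$. ∎
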